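\documentclass[twoside]{article}
\usepackage{amsmath}
\usepackage{theorem}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{
\theorembodyfont{\upshape}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
}
\newenvironment{proof}[1][Proof]{\noindent \textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\sect}{sect}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\begin{document}

\title{A converse to the injectivity radius estimates of Gromoll--Meyer and Klingenberg}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

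The Ricci flow has shown that several theorems about positive curvature remain true when some negative sectional curvature is allowed. B\"{o}hm and Wilking \cite{BW} proved that a closed manifold with $2$-positive curvature operator is diffeomorphic to a spherical space form. Brendle \cite{B} reached the same conclusion under the weaker condition PIC1. Both conditions reduce to positive Ricci curvature in dimension three, and Topping \cite{T} has argued that PIC1 is often the right hypothesis in higher dimensions, for open manifolds as well as closed ones. In support of this view, the pinching theorem has been extended to PIC1 in \cite{DLSST}. Chen and Ma \cite{CM} have shown that an open PIC1 four-manifold is covered by $\mathbb{R}^{4}$.

A recurring obstacle in this subject is collapse. To extract a smooth limit from a sequence of manifolds or flows, as in \cite{H}, one needs a lower bound for the injectivity radius in addition to bounds on the curvature. When the sectional curvature is nonnegative, two classical estimates supply it:

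\begin{itemize}
\item A complete noncompact manifold with $0<\sect\leq1$ has injectivity radius at least $\pi$, by Gromoll and Meyer \cite{GM}. If one assumes only $0\leq\sect\leq1$, the injectivity radius is still positive, by Sharafutdinov \cite{Sh}.

\item A closed simply connected manifold of even dimension with $0<\sect\leq1$ has injectivity radius at least $\pi$, by Klingenberg \cite{K}.
\end{itemize}

\noindent Croke and Karcher \cite{CK} asked which curvature assumptions on a complete open manifold bound the volumes of balls of a fixed radius from below, independently of their centers. They showed that positive Ricci curvature is not enough, even when the sectional curvatures tend to zero: their example is a metric on $\mathbb{R}^{4}$, with extensions to higher dimensions, whose unit balls have volumes tending to zero. This leaves the conditions that lie between sectional and Ricci curvature. To our knowledge, it was not known whether either classical estimate holds for PIC1 or for $2$-positive curvature operator. (In \cite{DLSST}, possible collapse is handled by passing to local covers. Xue \cite{X} has shown that $2$-positivity does not force Busemann functions to be proper, so the usual proof of the first estimate is unavailable.)

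In this paper we answer the question of Croke and Karcher in even dimensions, for manifolds of bounded curvature and for every pointwise condition that is invariant under scaling and under adding a nonnegative curvature operator. Such a condition prevents collapse if and only if it implies nonnegative sectional curvature. The same criterion decides whether Klingenberg's estimate holds. (See Theorem \ref{Converse}.) In particular, both estimates fail for PIC1 and for $2$-positive curvature operator in every even dimension $n\geq4$. We do not settle the odd dimensions; Example \ref{Odd} and the remark after it describe what remains there.

The form of our metrics is classical. Their cross-sections are Berger spheres whose Hopf fibers shrink along the end, an idea that we take from the Ricci-positive setting of \cite{CK}. Their warping functions are of the kind used by Nabonnand \cite{N} and Wei \cite{W}. What is new is the following:

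\begin{itemize}
\item Every condition that permits one negative sectional curvature contains a member of an explicit family of cones, which close down on the nonnegative operators. (See Lemma \ref{Smallest}.) So it is enough to produce examples for these cones.

\item We control the whole curvature operator of the examples. It has at most one negative eigenvalue, and this eigenvalue is as small as we please in comparison with every other one. (See Proposition \ref{MainEstimate}.) The shrinking of the fibers costs negative curvature only in the plane spanned by the radial and Hopf directions. In the other planes containing the Hopf direction, the twisting of the fibration contributes positive curvature that decays much more slowly than $r^{-2}$.

\item One computation treats both $\mathbb{R}^{n}$ and $\mathcal{S}^{n}$, so no gluing or smoothing is needed.
\end{itemize}

\section{The converse to the injectivity radius estimates}

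An \emph{algebraic curvature operator} is a symmetric endomorphism of $\Lambda^{2}\mathbb{R}^{n}$ that satisfies the first Bianchi identity. We normalize so that the unit sphere has the identity operator $I$, and we write $\lambda_{1}\leq\lambda_{2}\leq\cdots$ for the eigenvalues. We identify a $2$-plane $\sigma$ with a unit bivector spanning it, and denote the orthogonal projection onto this bivector by $P_{\sigma}$. Inequalities between operators are inequalities between quadratic forms.

\begin{definition}
\label{Condition}A \textbf{curvature condition} in dimension $n$ is a nonempty set $\mathcal{C}$ of algebraic curvature operators on $\mathbb{R}^{n}$ with the following three properties:

\begin{enumerate}
\item $\mathcal{C}$ is invariant under $\operatorname{O}(n)$;

\item if $R\in\mathcal{C}$ and $s>0$, then $sR\in\mathcal{C}$; and

\item if $R\in\mathcal{C}$ and $R^{\prime}\geq R$, then $R^{\prime}\in\mathcal{C}$.
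\end{enumerate}

\noindent A metric \textbf{satisfies} $\mathcal{C}$ if its curvature operator lies in $\mathcal{C}$ at every point. It \textbf{strictly satisfies} $\mathcal{C}$ if its curvature operator lies in the interior of $\mathcal{C}$ at every point.
\end{definition}

We do not ask that $\mathcal{C}$ be closed or convex. The definition includes nonnegativity and positivity of the sectional, complex sectional, isotropic, intermediate Ricci, Ricci and scalar curvatures. It also includes PIC1 and $k$-positivity of the curvature operator, which means $\lambda_{1}+\cdots+\lambda_{k}>0$. It excludes pinching conditions. Our main result is:

\begin{theorem}
\label{Converse}Let $n\geq4$ be even, and let $\mathcal{C}$ be a curvature condition in dimension $n$. The following are equivalent:

\begin{description}
\item[(i)] every operator in $\mathcal{C}$ has nonnegative sectional curvature;

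\item[(ii)] every complete noncompact $n$-manifold of bounded curvature that satisfies $\mathcal{C}$ has $\inf_{x}\inj(x)>0$;

\item[(iii)] every complete noncompact $n$-manifold of bounded curvature that satisfies $\mathcal{C}$ has $\inf_{x}\vol B(x,1)>0$;

\item[(iv)] there exists $i_{0}>0$ such that every closed simply connected $n$-manifold with $\left\vert \sect\right\vert \leq1$ that strictly satisfies $\mathcal{C}$ has injectivity radius at least $i_{0}$.
\end{description}

\noindent If (i) fails, then (ii) and (iii) fail on $\mathbb{R}^{n}$, and (iv) fails on $\mathcal{S}^{n}$.
\end{theorem}

That (i) implies the other statements is classical. For the converse we use the following cones.

\begin{definition}
\label{Almost}Let $0<\varepsilon\leq1$. We call $R$ \textbf{positive up to }$\varepsilon$ if there exist a $2$-plane $\sigma$ and a number $s>0$ such that
\[
R>s\left(  I-P_{\sigma}\right)  -\varepsilon sP_{\sigma}.
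\]
\end{definition}

\noindent By the min-max principle, such an operator has $\lambda_{1}>-\varepsilon s$ and $\lambda_{2}>s$. Hence
\[
\lambda_{1}+\lambda_{2}\geq\lambda_{1}+\varepsilon\lambda_{2}>0.
\]
In particular it is $2$-positive, and therefore PIC1. (See \S 2 of \cite{T}.)

\begin{theorem}
\label{Examples}Let $n=2m\geq4$ and $0<\varepsilon\leq1$. There exist $\alpha,\beta>0$ and $C<\infty$ with the following properties.

\begin{enumerate}
\item There is a complete $\operatorname{U}(m)$-invariant metric on $\mathbb{R}^{n}$ whose curvature operator is positive up to $\varepsilon$ everywhere, and such that
\[
\left\vert \Rm\right\vert (x)\leq Cr^{-2\beta},\qquad\vol B(x,1)\leq Cr^{-\alpha},\qquad\inj(x)\leq Cr^{-\alpha}
\]
whenever the distance $r$ from $x$ to the origin is sufficiently large.

\item There is a sequence of metrics on $\mathcal{S}^{n}$ with $\left\vert \sect\right\vert \leq1$ whose curvature operators are positive up to $\varepsilon$ everywhere and whose injectivity radii tend to zero.
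\end{enumerate}
\end{theorem}

\noindent The argument has three steps:

\begin{description}
\item[(a)] show that a condition violating (i) contains all operators that are positive up to $\varepsilon$, for some $\varepsilon$;

\item[(b)] bound the curvature operator of a $\operatorname{U}(m)$-invariant metric from below by a quadratic form in four variables; and

\item[(c)] choose warping functions for which this form has the required shape while the Hopf fibers shrink to points.
\end{description}

\begin{remark}
A simply connected closed $n$-manifold with finite $\pi_{2}$, $\sect\leq1$ and $\operatorname{Rc}\geq\kappa>0$ has injectivity radius at least $i_{0}(n,\kappa)>0$, by Petrunin and Tuschmann \cite{PT}. In even dimensions, Klingenberg's estimate removes the dependence on $\kappa$ when the sectional curvature is positive. Our spheres show that no weaker curvature condition removes it.
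\end{remark}

The construction needs a free circle action on $\mathcal{S}^{n-1}$, which is why $n$ is even. If one allows slightly more negative curvature than $2$-positivity does, then metrics of Nabonnand's type \cite{N} collapse in every dimension $n\geq4$.

\begin{example}
\label{Odd}Let $n\geq4$ and $0<\varepsilon\leq1$, and put $\tau=\varepsilon/8$. On $\mathcal{S}^{1}\times\mathbb{R}^{n-1}$, consider the complete metric
\[
dr^{2}+\left(  1+r^{2}\right)  ^{-\tau}d\theta^{2}+r^{2}\left(  1+r^{2}\right)  ^{-2\tau}g_{\mathcal{S}^{n-2}}.
\]
Write $t=r^{2}/(1+r^{2})$. The curvature operator of a doubly warped product is diagonal in the obvious basis. Here its eigenvalues, multiplied by $1+r^{2}$, are
\[
\tau\left(  1-(2+\tau)t\right)  ,\quad\tau\left(  1-2\tau t\right)  ,\quad2\tau\left(  3-(2+2\tau)t\right)  ,\quad\frac{(1-t)^{-2\tau}-(1-2\tau t)^{2}}{t}.
\]
The first is simple and the second has multiplicity $n-2\geq2$. The first is at most the second, and the last two are larger than $\tau$. Therefore
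\[
\left(  1+r^{2}\right)  \left(  \lambda_{1}+\lambda_{2}+\varepsilon\lambda_{3}\right)  \geq\tau\left(  \varepsilon-\tau-2\tau(1+\varepsilon)\right)  >0.
\]
The curvature is bounded, and the noncontractible circles have lengths tending to zero.
\end{example}

\begin{remark}
Thus the estimate of Gromoll and Meyer fails for $3$-positive curvature operator in all dimensions $n\geq4$. We do not decide whether it holds for $2$-positive curvature operator or for PIC1 when $n$ is odd.
\end{remark}

\section{Finding a small cone inside a curvature condition}

\begin{lemma}
\label{Smallest}Suppose that a curvature condition $\mathcal{C}$ contains an operator with a negative sectional curvature. Then there exists $\varepsilon\in(0,1]$ such that every operator that is positive up to $\varepsilon$ lies in the interior of $\mathcal{C}$.
\end{lemma}

\begin{proof}
Let $R_{0}\in\mathcal{C}$ have sectional curvature $-2\kappa<0$ on a plane $\sigma_{0}$, and let $N$ be its operator norm. Write a bivector as $\varphi=v\sigma_{0}+\varphi^{\prime}$ with $\varphi^{\prime}\perp\sigma_{0}$. Then
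\[
\left\langle R_{0}\varphi,\varphi\right\rangle \leq-2\kappa v^{2}+2N\left\vert v\right\vert \left\vert \varphi^{\prime}\right\vert +N\left\vert \varphi^{\prime}\right\vert ^{2}\leq-\kappa v^{2}+K\left\vert \varphi^{\prime}\right\vert ^{2},
\]
where $K=N+N^{2}/\kappa$. With $\varepsilon=\kappa/K\leq1$, this says that
\[
R_{0}\leq K\left(  \left(  I-P_{\sigma_{0}}\right)  -\varepsilon P_{\sigma_{0}}\right)  .
\]
Now let $R$ be positive up to $\varepsilon$, with $\sigma$ and $s$ as in Definition \ref{Almost}. Since $\mathcal{C}$ is $\operatorname{O}(n)$-invariant, we may assume that $\sigma=\sigma_{0}$. Then $R>(s/K)R_{0}$. The same inequality holds for all operators close to $R$, so they all belong to $\mathcal{C}$.
\end{proof}

\section{Bounding the curvature of an invariant metric\label{Formulas}}

\begin{notation}
Let $n=2m\geq4$. We write the metric of the unit sphere $\mathcal{S}^{n-1}\subset\mathbb{C}^{m}$ as $\eta^{2}+g_{FS}$. Here $\eta$ is the connection form of the Hopf fibration, and $g_{FS}$ is the pullback of the Fubini--Study metric on $\mathbb{CP}^{m-1}$ of holomorphic sectional curvature $4$. On the product of an interval with $\mathcal{S}^{n-1}$, we consider the metric
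\begin{equation}
d\rho^{2}+f^{2}\eta^{2}+h^{2}g_{FS}, \label{Ansatz}
\end{equation}
where $f$ and $h$ are positive functions of $\rho$. Denoting $d/d\rho$ by a dot, we put
\[
p=\frac{\dot{f}}{f},\qquad q=\frac{\dot{h}}{h},\qquad a=\frac{f}{h^{2}},
\]
and
\[
A=-\frac{\ddot{f}}{f},\quad B=-\frac{\ddot{h}}{h},\quad D=a(p-q),\quad E=a^{2}-pq,\quad W=\frac{1}{h^{2}}-a^{2}.
\]
\end{notation}

Choose a local unitary coframe $\vartheta^{1},\dots,\vartheta^{n-2}$ for $g_{FS}$. Repeated Latin indices are summed from $1$ to $n-2$. In this coframe the complex structure is a constant skew orthogonal matrix $J$, which commutes with the matrix $\varpi$ of connection forms, and we have
\[
d\eta=J_{ij}\vartheta^{i}\wedge\vartheta^{j},\qquad d\vartheta^{i}=-\varpi_{ij}\wedge\vartheta^{j}.
\]
The curvature forms of $g_{FS}$ are
\[
\vartheta^{i}\wedge\vartheta^{j}+J_{ik}J_{jl}\vartheta^{k}\wedge\vartheta^{l}+J_{ij}J_{kl}\vartheta^{k}\wedge\vartheta^{l}.
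\]
An orthonormal coframe for (\ref{Ansatz}) is $e^{0}=d\rho$, $e^{\ast}=f\eta$, $e^{i}=h\vartheta^{i}$. We identify bivectors with $2$-forms and set $\Phi=\frac{1}{2}J_{ij}e^{i}\wedge e^{j}$.

\begin{lemma}
\label{Operator}The curvature operator of (\ref{Ansatz}) is given by
\begin{align*}
\Rm\left(  e^{\ast}\wedge e^{0}\right)   &  =A\,e^{\ast}\wedge e^{0}+2D\,\Phi,\\
\Rm\left(  e^{i}\wedge e^{0}\right)   &  =B\,e^{i}\wedge e^{0}+DJ_{ij}\,e^{\ast}\wedge e^{j},\\
\Rm\left(  e^{\ast}\wedge e^{i}\right)   &  =E\,e^{\ast}\wedge e^{i}+DJ_{ij}\,e^{0}\wedge e^{j},\\
\Rm\left(  e^{i}\wedge e^{j}\right)   &  =\left(  h^{-2}-q^{2}\right)  e^{i}\wedge e^{j}+W\left(  J_{ik}J_{jl}\,e^{k}\wedge e^{l}+2J_{ij}\Phi\right) \\
&  \qquad+2DJ_{ij}\,e^{\ast}\wedge e^{0}.
\end{align*}
\end{lemma}

\begin{proof}
We have $de^{0}=0$ and
\[
de^{\ast}=p\,e^{0}\wedge e^{\ast}+2a\Phi,\qquad de^{i}=q\,e^{0}\wedge e^{i}-\varpi_{ij}\wedge e^{j}.
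\]
So the skew matrix of connection forms, determined by $de^{\mu}=-\sum_{\nu}\omega_{\mu\nu}\wedge e^{\nu}$, is
\[
\omega_{\ast0}=pe^{\ast},\qquad\omega_{i0}=qe^{i},\qquad\omega_{\ast i}=aJ_{ij}e^{j},\qquad\omega_{ij}=\varpi_{ij}-aJ_{ij}e^{\ast}.
\]
Now $\Rm(e^{\mu}\wedge e^{\nu})=\Omega_{\mu\nu}$, where $\Omega=d\omega+\omega\wedge\omega$. The mixed terms containing $\varpi$ cancel, because $\varpi$ commutes with $J$. What remains is
\begin{align*}
\Omega_{\ast0}  &  =\left(  \dot{p}+p^{2}\right)  e^{0}\wedge e^{\ast}+2ap\Phi-2aq\Phi,\\
\Omega_{i0}  &  =\left(  \dot{q}+q^{2}\right)  e^{0}\wedge e^{i}+(ap-aq)J_{ij}e^{\ast}\wedge e^{j},\\
\Omega_{\ast i}  &  =\left(  \dot{a}+aq\right)  J_{ij}e^{0}\wedge e^{j}+\left(  a^{2}-pq\right)  e^{\ast}\wedge e^{i},\\
\Omega_{ij}  &  =h^{-2}\left(  e^{i}\wedge e^{j}+J_{ik}J_{jl}e^{k}\wedge e^{l}+2J_{ij}\Phi\right)  -q^{2}e^{i}\wedge e^{j}\\
&  \qquad-a^{2}J_{ik}J_{jl}e^{k}\wedge e^{l}-J_{ij}\left(  \left(  \dot{a}+ap\right)  e^{0}\wedge e^{\ast}+2a^{2}\Phi\right)  .
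\end{align*}
Since $\dot{a}=a(p-2q)$, we have $\dot{a}+aq=D$ and $\dot{a}+ap=2D$. This gives the stated formulas.
\end{proof}

\begin{corollary}
\label{FourVariables}Suppose that $W>0$. Write a $2$-form as
\[
\varphi=v\,e^{\ast}\wedge e^{0}+y_{i}\,e^{i}\wedge e^{0}+z_{i}\,e^{\ast}\wedge e^{i}+\psi,
\]
where $\psi$ is a combination of the $e^{i}\wedge e^{j}$. Then
\[
\left\langle \Rm\varphi,\varphi\right\rangle \geq\left(  A-\frac{2D^{2}}{W}\right)  v^{2}+B\left\vert y\right\vert ^{2}-2\left\vert D\right\vert \left\vert y\right\vert \left\vert z\right\vert +E\left\vert z\right\vert ^{2}+\left(  a^{2}-q^{2}\right)  \left\vert \psi\right\vert ^{2}.
\]
\end{corollary}

\begin{proof}
Let $\hat{J}$ be the isometry $e^{i}\wedge e^{j}\mapsto J_{ik}J_{jl}e^{k}\wedge e^{l}$, and put $\xi=\left\langle \psi,\Phi\right\rangle $. By Lemma \ref{Operator},
\begin{align*}
\left\langle \Rm\varphi,\varphi\right\rangle  &  =Av^{2}+4Dv\xi+2W\xi^{2}+B\left\vert y\right\vert ^{2}+2DJ_{ij}y_{i}z_{j}+E\left\vert z\right\vert ^{2}\\
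&  \qquad+\left(  h^{-2}-q^{2}\right)  \left\vert \psi\right\vert ^{2}+W\langle\hat{J}\psi,\psi\rangle.
\end{align*}
Now use the inequalities $4Dv\xi+2W\xi^{2}\geq-2D^{2}v^{2}/W$, $\left\vert J_{ij}y_{i}z_{j}\right\vert \leq\left\vert y\right\vert \left\vert z\right\vert $ and $\langle\hat{J}\psi,\psi\rangle\geq-\left\vert \psi\right\vert ^{2}$.
\end{proof}

\section{Shrinking the Hopf fibers}

\subsection{The metrics}

Fix $\varepsilon\in(0,1]$, and define
\begin{equation}
\delta=e^{-10/\varepsilon},\qquad\alpha=\frac{\varepsilon\delta}{10}=\frac{\delta}{\log(1/\delta)},\qquad\beta=\delta-\alpha. \label{Constants}
\end{equation}
Then $\delta\leq e^{-10}$ and $9\delta/10\leq\beta<\delta$. Let $r$ be the Euclidean norm on $\mathbb{C}^{m}$, and put
\[
u=\frac{1}{1+r^{2}},\qquad t=1-u,\qquad f=r\,u^{(1+\alpha)/2},\qquad h=r\,u^{(1-\beta)/2}.
\]
At infinity, $f$ decays like $r^{-\alpha}$ and $h$ grows like $r^{\beta}$. We define
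\[
g_{\infty}=dr^{2}+f^{2}\eta^{2}+h^{2}g_{FS}.
\]
In terms of the Euclidean metric $g_{\operatorname{can}}$,
\[
g_{\infty}=u^{1-\beta}g_{\operatorname{can}}+\frac{1-u^{1-\beta}}{r^{2}}\left(  r\,dr\right)  ^{2}+\frac{u^{1+\alpha}-u^{1-\beta}}{r^{2}}\left(  r^{2}\eta\right)  ^{2}.
\]
The forms $r\,dr$ and $r^{2}\eta$ are smooth on $\mathbb{C}^{m}$, and the coefficients are smooth functions of $r^{2}$. So $g_{\infty}$ is a smooth metric on $\mathbb{C}^{m}=\mathbb{R}^{n}$. It is complete, because $r$ is the distance from the origin.

For $2\leq L<\infty$, let $g_{L}$ be the metric that $g_{\infty}+d\zeta^{2}$ induces on the sphere
\[
\left\{  r^{2}+\zeta^{2}=L^{2}\right\}  \subset\mathbb{C}^{m}\times\mathbb{R}.
\]
Away from the points where $r=0$, each metric $g_{L}$ with $2\leq L\leq\infty$ has the form (\ref{Ansatz}), with $f$ and $h$ evaluated at
\[
r=L\sin(\rho/L)\quad\text{if }L<\infty,\qquad r=\rho\quad\text{if }L=\infty.
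\]

\begin{notation}
We set $\chi=\dot{r}$ and $w=r^{2}/L^{2}$, with $w=0$ if $L=\infty$. In both cases $\chi^{2}+w=1$ and $r\ddot{r}=-w$. We also set
\[
T=\chi^{2}t+w=1-\chi^{2}u,\qquad\mu=ra.
\]
Notice that $t\leq T$, and that $T/r^{2}=\chi^{2}u+L^{-2}$ extends to a positive continuous function on the whole manifold.
\end{notation}

\subsection{The lower bound for the curvature operator}

\begin{proposition}
\label{MainEstimate}Let $2\leq L\leq\infty$. At each point where $r>0$, the curvature operator of $g_{L}$ satisfies
\[
\Rm\geq\frac{T}{r^{2}}\left(  \frac{4\delta}{5}\left(  I-P_{\sigma}\right)  -4\alpha P_{\sigma}\right)  ,\qquad\sigma=e^{\ast}\wedge e^{0}.
\]
\end{proposition}

\begin{proof}
Let a prime denote $d/dr$. From $ru^{\prime}=-2tu$ we obtain
\begin{equation}
\frac{rf^{\prime}}{f}=u-\alpha t,\qquad\frac{rh^{\prime}}{h}=u+\beta t \label{FirstDerivatives}
\end{equation}
and
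\[
-\frac{r^{2}f^{\prime\prime}}{f}=(1+\alpha)t(3u-\alpha t),\qquad-\frac{r^{2}h^{\prime\prime}}{h}=(1-\beta)t(3u+\beta t).
\]
Moreover, $\mu^{2}=u^{-(1-\alpha-2\beta)}\geq1$ and $r^{2}/h^{2}=\mu^{2}u^{-\delta}$. By the chain rule, the quantities in \S \ref{Formulas} are
\begin{align*}
r^{2}A  &  =\chi^{2}(1+\alpha)t(3u-\alpha t)+w(u-\alpha t),\\
r^{2}B  &  =\chi^{2}(1-\beta)t(3u+\beta t)+w(u+\beta t),\\
r^{2}D  &  =-\chi\mu\delta t,\\
r^{2}E  &  =\mu^{2}-\chi^{2}(u-\alpha t)(u+\beta t),\\
r^{2}W  &  =\mu^{2}\left(  u^{-\delta}-1\right)  ,\\
r^{2}\left(  a^{2}-q^{2}\right)   &  =\mu^{2}-\chi^{2}(u+\beta t)^{2}.
\end{align*}
In particular $W>0$, so Corollary \ref{FourVariables} applies. We estimate its terms in turn, using $\beta\leq u+\beta t\leq1$.

First consider the coefficient of $\left\vert \psi\right\vert ^{2}$. We have
\begin{equation}
r^{2}\left(  a^{2}-q^{2}\right)  \geq1-\chi^{2}(u+\beta t)=w+(1-\beta)\chi^{2}t\geq(1-\beta)T\geq\frac{4\delta}{5}T. \label{Horizontal}
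\end{equation}

Next consider the terms in $y$ and $z$. We have
\[
r^{2}B\geq\beta(1-\beta)T,\qquad r^{2}\left\vert D\right\vert \leq\mu\delta T,\qquad r^{2}E\geq\mu^{2}-\chi^{2}u\geq\mu^{2}T.
\]
Since $2\delta\mu\left\vert y\right\vert \left\vert z\right\vert \leq2\delta^{2}\left\vert y\right\vert ^{2}+\frac{1}{2}\mu^{2}\left\vert z\right\vert ^{2}$, it follows that
\begin{align}
r^{2}\left(  B\left\vert y\right\vert ^{2}-2\left\vert D\right\vert \left\vert y\right\vert \left\vert z\right\vert +E\left\vert z\right\vert ^{2}\right)   &  \geq T\left(  \left(  \beta(1-\beta)-2\delta^{2}\right)  \left\vert y\right\vert ^{2}+\tfrac{1}{2}\left\vert z\right\vert ^{2}\right) \nonumber\\
&  \geq\frac{4\delta}{5}T\left(  \left\vert y\right\vert ^{2}+\left\vert z\right\vert ^{2}\right)  . \label{Mixed}
\end{align}
The last step holds because $\beta(1-\beta)-2\delta^{2}\geq\frac{9}{10}\delta-3\delta^{2}$ and $\delta<1/30$.

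Finally consider the coefficient of $v^{2}$. Since $u^{-\delta}-1\geq\delta\log(1/u)$, we have
\[
r^{2}\,\frac{2D^{2}}{W}=\frac{2\chi^{2}\delta^{2}t^{2}}{u^{-\delta}-1}\leq\chi^{2}t\cdot\frac{2\delta t}{\log(1/u)}.
\]
If $u\geq\delta$, then $\log(1/u)\geq t$ shows that the last fraction is at most $2\delta\leq3u$. If $u<\delta$, then by (\ref{Constants}) it is at most $2\delta/\log(1/\delta)=2\alpha$. In either case it is at most $3u+2\alpha$. Hence
\begin{align}
r^{2}\left(  A-\frac{2D^{2}}{W}\right)   &  \geq\chi^{2}t\left(  (1+\alpha)(3u-\alpha t)-3u-2\alpha\right)  -\alpha w\nonumber\\
&  \geq-4\alpha\chi^{2}t-\alpha w\geq-4\alpha T. \label{Radial}
\end{align}
The proposition follows from (\ref{Horizontal}), (\ref{Mixed}) and (\ref{Radial}).
\end{proof}

\begin{corollary}
\label{Positive}For $2\leq L\leq\infty$, the curvature operator of $g_{L}$ is positive up to $\varepsilon$ at every point.
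\end{corollary}

\begin{proof}
Take $s=\delta T/(2r^{2})$. Then $\varepsilon s=5\alpha T/r^{2}$, and $3\delta/10\geq\alpha$. So where $r>0$, Proposition \ref{MainEstimate} gives
\[
\Rm-s\left(  I-P_{\sigma}\right)  +\varepsilon sP_{\sigma}\geq\alpha\frac{T}{r^{2}}I.
\]
To treat a point where $r=0$, approach it by a sequence along which the planes $\sigma$ converge. Since $T/r^{2}$ has a positive limit, the inequality persists there with a positive right side.
\end{proof}

\subsection{Collapse with bounded curvature}

From now on, $C$ denotes a constant that depends only on $n$ and $\varepsilon$ and may change from line to line.

\begin{lemma}
\label{Bounded}The metric $g_{\infty}$ satisfies $\left\vert \Rm\right\vert \leq Cr^{-2\beta}$ where $r\geq1$. There exists $\Lambda\geq1$ such that $\left\vert \sect(g_{L})\right\vert \leq\Lambda$ for all $2\leq L\leq\infty$.
\end{lemma}

\begin{proof}
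Since $1\leq\mu^{2}\leq r^{2}/h^{2}$, the formulas in the proof of Proposition \ref{MainEstimate} show that every coefficient in Lemma \ref{Operator} is bounded by $Ch^{-2}$. This proves the first claim. As $g_{\infty}$ is smooth, its curvature is bounded.

The sphere $\left\{  r^{2}+\zeta^{2}=L^{2}\right\}  $ has unit normal $(r\partial_{r}+\zeta\partial_{\zeta})/L$ and principal curvatures
\[
\frac{1}{L},\qquad\frac{1}{L}\,\frac{rf^{\prime}}{f},\qquad\frac{1}{L}\,\frac{rh^{\prime}}{h}.
\]
By (\ref{FirstDerivatives}), their absolute values are at most $1/L$. The second claim now follows from the Gauss equation.
\end{proof}

\begin{lemma}
\label{Collapse}Let $2\leq L\leq\infty$, and let $x$ be a point with $r(x)\geq2$. Then in the metric $g_{L}$,
\[
\vol B(x,\ell)\leq Cr(x)^{-\alpha}\ell^{n-1}\qquad\text{for }0<\ell\leq1,
\]
and
\[
\min\left\{  \inj(x),\Lambda^{-1/2}\right\}  \leq Cr(x)^{-\alpha}.
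\]
\end{lemma}

\begin{proof}
Where $\left\vert \rho-\rho(x)\right\vert \leq1$, we have $r\geq1$, and hence $\left\vert p\right\vert ,\left\vert q\right\vert \leq1$ by (\ref{FirstDerivatives}). So in this region $f$ and $h$ differ from their values $f_{0}$ and $h_{0}$ at $x$ by a factor of at most $3$. It follows that $B(x,\ell)$ is contained in the product of a $\rho$-interval of length $2\ell$ with the Hopf preimage of a ball of radius $3\ell/h_{0}$ in $\mathbb{CP}^{m-1}$. By Bishop's inequality, the latter ball has volume at most $C(\ell/h_{0})^{n-2}$. Therefore
\[
\vol B(x,\ell)\leq2\ell\cdot2\pi\left(  3f_{0}\right)  \cdot\left(  3h_{0}\right)  ^{n-2}\cdot C\left(  \ell/h_{0}\right)  ^{n-2}\leq Cf_{0}\ell^{n-1}.
\]
Since $f\leq r^{-\alpha}$, this is the first claim.

Now take $\ell=\min\left\{  \inj(x),\Lambda^{-1/2}\right\}  $. Because $\sect\leq\Lambda$, G\"{u}nther's inequality (Theorem 3.101 of \cite{GHL}) says that $B(x,\ell)$ has at least the volume of an $\ell$-ball in the sphere of curvature $\Lambda$. Thus
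\begin{equation}
\vol B(x,\ell)\geq c(n)\ell^{n} \label{Gunther}
\end{equation}
with $c(n)>0$. Comparing the two bounds gives the second claim.
\end{proof}

\begin{remark}
Within the class (\ref{Ansatz}), the fibers cannot shrink faster than a small power of the distance. Indeed, suppose that the curvature operator is $2$-nonnegative for $1\leq\rho<\infty$. Then $A+B\geq0$, so $S=p+q$ satisfies $\dot{S}\leq-p^{2}-q^{2}\leq-S^{2}/2$. Since $S$ is finite for all $\rho\geq1$, this forces $S\geq0$. With $k=1/\sqrt{2}$, we find
\[
-p+k\frac{d}{d\rho}\left(  \rho S\right)  \leq(k-1)p-k\rho p^{2}+kq-k\rho q^{2}\leq\frac{\sqrt{2}-1}{2\rho}.
\]
Integration shows that $f$ is bounded below by a positive multiple of $\rho^{-(\sqrt{2}-1)/2}$. We have made no attempt to optimize $\alpha$.
\end{remark}

\section{Proof of the converse}

\begin{proof}
[Proof of Theorem \ref{Examples}]For the first part, take the metric $g_{\infty}$. Its curvature operator is positive up to $\varepsilon$ by Corollary \ref{Positive}. The three estimates follow from Lemmas \ref{Bounded} and \ref{Collapse}, as soon as $r$ is so large that $Cr^{-\alpha}<\Lambda^{-1/2}$.

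For the second part, take the metrics $\Lambda g_{L}$ with $L=2,3,\dots$. They have $\left\vert \sect\right\vert \leq1$ by Lemma \ref{Bounded}. Their curvature operators are positive up to $\varepsilon$, since this property is invariant under scaling. On the equator $\zeta=0$ we have $r=L$. So by Lemma \ref{Collapse}, the injectivity radius of $\Lambda g_{L}$ is at most $CL^{-\alpha}$ for all large $L$.
\end{proof}

\medskip

For the remaining implications of Theorem \ref{Converse}, we recall the two classical estimates in the form that we need.

\begin{theorem}
\label{Classical}Let $\mathcal{M}^{n}$ be a complete Riemannian manifold.

\begin{enumerate}
\item (Sharafutdinov \cite{Sh}.) Suppose that $\mathcal{M}$ is noncompact and $0\leq\sect\leq1$. Let $\Sigma$ be a soul of $\mathcal{M}$ in the sense of \cite{CG}. Then $\inj(\mathcal{M})\geq\min\left\{  \pi,\inj(\Sigma)\right\}  $, where $\inj(\Sigma)=\infty$ if $\Sigma$ is a point.

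\item (Klingenberg \cite{K}.) Suppose that $\mathcal{M}$ is closed and simply connected, $n$ is even, and $0<\sect\leq1$. Then $\inj(\mathcal{M})\geq\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
[Proof of Theorem \ref{Converse}]Assume (i). Since a soul is compact, the first part of Theorem \ref{Classical} gives (ii) after rescaling. By (\ref{Gunther}), which uses only an upper curvature bound, (ii) implies (iii). If $R$ lies in the interior of $\mathcal{C}$, then $R-sI\in\mathcal{C}$ for some $s>0$, so $R$ has positive sectional curvature. Hence the second part of Theorem \ref{Classical} gives (iv) with $i_{0}=\pi$.

Now assume that (i) fails, and let $\varepsilon$ be given by Lemma \ref{Smallest}. All the metrics of Theorem \ref{Examples} for this $\varepsilon$ strictly satisfy $\mathcal{C}$. The metric on $\mathbb{R}^{n}$ violates (ii) and (iii), and the metrics on $\mathcal{S}^{n}$ violate (iv).
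\end{proof}

\end{document}
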